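\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bbE}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calX}{\mathcal X}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Product points and $p$-adic monodromy]
{Product points and $p$-adic monodromy on the Siegel moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

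\begin{abstract}
We give a short proof of Yu's theorem that the $p$-adic monodromy of every
$p$-rank stratum of a Siegel moduli space is surjective. The proof uses
neither the irreducibility of the strata nor the theorem of Faltings--Chai
and Ekedahl on the ordinary locus. Two explicit families of abelian
varieties reduce the statement to Igusa's theorem on elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

In \cite{yu}, C.-F.~Yu determined the $p$-adic monodromy of the $p$-rank
strata of a Siegel moduli space. His argument is a brief reduction to two
substantial theorems. One is the irreducibility of the strata, which he
derives from Oort's theorem on Newton polygon strata. The other is the
ordinary case, due to Faltings and Chai \cite{fc} and to Ekedahl
\cite{ekedahl}. The purpose of this note is to give a direct proof that uses
neither.

Fix a prime $p$, an integer $N\ge 3$ not divisible by $p$, and a primitive
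$N$-th root of unity in $k:=\overline{\F}_p$. Write $\calA_g$ for the moduli
scheme over $k$ of principally polarized abelian varieties of dimension $g$
with symplectic level-$N$ structure. It is smooth and quasi-projective of
dimension $g(g+1)/2$, and $\calA_0$ is a point. For $0\le f\le g$, the points
of $p$-rank $f$ form a locally closed subset $\calA_g^f$, which we give the
reduced structure. Products of polarized abelian varieties always carry the
product polarization.

For an abelian variety $A$ over an algebraically closed field
$\Omega\supset k$, put $T_pA:=\varprojlim A[p^m](\Omega)$. In a family of
constant $p$-rank these are the stalks of a lisse $\Z_p$-sheaf, the Tate
module of the maximal \'etale quotient of the $p$-divisible group. So a
geometric point $\bar x$ of $\calA_g^f$ determines a representation
\[ \rho^f:\pi_1(\calA_g^f,\bar x)\to \GL_f(\Z_p) \]
of the fundamental group of the connected component containing $\bar x$.

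\begin{thm}[{\cite[Theorem 1.1]{yu}}]\label{main}
For all $0\le f\le g$ and every geometric point $\bar x$ of $\calA_g^f$, the
image of $\rho^f$ is $\GL_f(\Z_p)$.
\end{thm}

Oort's theorem on Newton polygon strata is published in Chai and Oort
\cite{co}. Other routes to the irreducibility of $\calA_g^f$ for $f\ge 1$ go
through the $\ell$-adic monodromy of Hecke-invariant subvarieties
\cite{chai:hecke} or the Ekedahl--Oort stratification \cite{oort,evdg}. For
the ordinary case, Hida \cite{hida} and Chai \cite{chai:methods} gave short
proofs with prime-to-$p$ Hecke correspondences, starting from the
irreducibility of the base. Igusa varieties over central leaves are treated in
\cite{co}, by van Hoften and Xiao \cite{vhx} using the monodromy of
$F$-isocrystals, and by Kret and Shin \cite{ks} using automorphic forms.

We do not reprove irreducibility. Instead we find a convenient point on every
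component, which is much easier.

\begin{thm}\label{product}
Let $E$ be an ordinary elliptic curve over $k$. Every connected component of
$\calA_g^f$ has a $k$-point whose underlying principally polarized abelian
variety is $E^f\times A_0$, with $A_0$ of $p$-rank zero.
\end{thm}

In Section~\ref{sec:2} we deduce Theorem~\ref{main} from this, including the
case $f=g$. We write down curves through the point $E^f\times A_0$ along which
a single elliptic curve moves, up to isogeny. Their monodromy gives the
diagonal matrices and, in the limit, the elementary matrices. In
Section~\ref{sec:3} a dimension count shows that each component with $f\ge 1$
contains a degenerating abelian variety. In Section~\ref{sec:4} one family
joins that variety to a product with Tate curves, and Theorem~\ref{product}
follows by induction.

We use Igusa's theorem and van der Geer's bound on complete subvarieties of
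$\calA_g$, and we recall the short proofs of both. We also use Koblitz's lower
bound for the dimension of the strata. The only heavy input is the theory of
degenerations in \cite{fc}: Mumford's construction and the ampleness of the
Hodge line bundle. This theory also underlies the compactifications on which
the earlier proofs depend.

The idea of computing $\rho^f$ on products with a fixed factor of $p$-rank zero
is Yu's. Induction through the boundary is used in \cite{oort} and
\cite[Proposition 6.1]{evdg}. The closest model for our plan is the work of
Achter and Pries \cite{ap} on curves. They use a bound on complete
subvarieties to find chains of elliptic curves in the closure of each
component of a $p$-rank stratum, and so compute monodromy without knowing
irreducibility. Our contribution is the pair of families in
Section~\ref{sec:2} and Proposition~\ref{join}, and the observation that they
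suffice.

\section{Proof of Theorem~\ref{main}}
\label{sec:2}

\subsection{}
We begin with the classical case of elliptic curves.

\begin{prop}[Igusa \cite{igusa}]\label{igusa}
Let $n'\ge 3$ be prime to $p$, and let $Y$ be the ordinary locus of the
modular curve over $k$ with symplectic level-$n'$ structure. Then $Y$ is
connected, and its monodromy $\pi_1(Y)\to\Z_p^\times$ is surjective.
\end{prop}

\begin{proof}
The modular curve is smooth and connected, it has supersingular points, and
the Hasse invariant has simple zeros there \cite[Chapters 10 and 12]{km}. Let
$\calE$ be the universal curve over the completed local ring $k[[z]]$ at such
a point. On formal groups the Verschiebung is a power series $V(T)$. Its
linear coefficient is a uniformizer, and its reduction modulo $z$ has order
$p$. In an algebraic closure of $k((z))$, choose nonzero elements $y_i$ of
positive valuation with
\[ V(y_1)/y_1=0,\qquad V^{(p^i)}(y_{i+1})=y_i\quad (i\ge 1). \]
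By Weierstrass preparation these are successive Eisenstein equations, of
degrees $p-1,p,p,\dots$. So $y_m$ has degree $(p-1)p^{m-1}$ over $k((z))$. It
is a point of the \'etale group $\ker V^m\simeq\calE[p^m]^{\rm et}$. Hence the
Galois group of $k((z))$ maps onto $(\Z/p^m\Z)^\times$ for all $m$.
\end{proof}

\subsection{}
We may assume $f\ge 1$. Choose an ordinary elliptic curve $E$ over $k$ that is
defined over $\F_p$. One exists because there are fewer than $p$ supersingular
$j$-invariants. Moving $\bar x$ within its connected component only conjugates
the image of $\rho^f$. By Theorem~\ref{product}, which is proved in
Section~\ref{sec:4}, we may therefore take $\bar x=(E^f\times A_0,\eta)$ for
some level structure $\eta$. A generator of $T_pE$ identifies
$T_p(E^f\times A_0)$ with $\Z_p^f$. Let $M\subset\GL_f(\Z_p)$ be the image of
$\rho^f$. It is a closed subgroup.

Select $d\ge 1$ of the $f$ factors $E$, in any order, and write
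$E^f\times A_0=E^d\times A'$. Embed $\GL_d(\Z_p)$ in $\GL_f(\Z_p)$
accordingly. Let $\dagger$ denote the Rosati involution of $E^d$.

\begin{lm}\label{move}
Let $\varphi$ be an endomorphism of $E^d$ such that $\varphi^\dagger\varphi$
is a positive integer $n$. Then
\[ \varphi\,\diag(a,1,\dots,1)\,\varphi^{-1}\in M\qquad
   \text{for all } a\in U:=\Z_p^\times\cap(1+n\Z_p). \]
\end{lm}

\begin{proof}
We first construct a smooth connected curve $S$ over $k$, a point $s\in S(k)$,
and an ordinary elliptic curve $\calE\to S$ with monodromy group $U$, such
that
\begin{equation}\label{eq:const}
  \calE_s=E\qquad\text{and}\qquad \calE[nN]\simeq E[nN]\times S.
\end{equation}
Write $nN=p^en'$ with $p\nmid n'$, so that $U$ is the kernel of
$\Z_p^\times\to(\Z/p^e\Z)^\times$. Let $S$ be the connected finite \'etale
cover of the curve $Y$ of Proposition~\ref{igusa} that corresponds to $U$. The
universal curve $\calE_0\to S$ has monodromy group $U$ and constant
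$n'$-torsion, and its fiber at some point $s$ is $E$. The same holds for
$\calE:=\calE_0^{(p^e)}$, since $E$ is defined over $\F_p$. Moreover,
$\calE[p^e]$ is the product of the kernels of the $e$-fold Verschiebung and
Frobenius. The first is $\calE_0[p^e]^{\rm et}\simeq\Z/p^e\Z$, and the second
is its Cartier dual $\mu_{p^e}$. This gives \eqref{eq:const}. We normalize the
isomorphism to be the identity at $s$.

Put $P:=\calE\times E^{d-1}$, with its principal polarization $\lambda$. Then
$P[nN]=E^d[nN]\times S$, so we may define
\[ \Delta:=(\ker\varphi)\times S\subset P[n],\qquad X:=P/\Delta. \]
The Weil pairing of $n\lambda$ gives a homomorphism from $\Delta$ to its
Cartier dual $\Delta^D$. It vanishes at $s$, because
$\varphi^*\lambda_s=n\lambda_s$. Each of $\Delta$ and $\Delta^D$ is the
product of a constant group and a connected diagonalizable group. Over the
reduced connected base $S$, homomorphisms between factors of the same kind are
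constant, and those between factors of different kinds are zero. Hence
$\Delta$ is isotropic. It has order $n^d$, so $n\lambda$ descends to a
principal polarization on $X$. The map $\varphi$ identifies $X_s$ with $E^d$,
compatibly with polarizations.

The group $X[N]=N^{-1}(\Delta)/\Delta$ is computed inside $P[nN]$, so it is
constant. Thus $\eta$ extends to a level structure on $X\times A'$, and we get
a morphism $S\to\calA_g^f$ sending $s$ to $\bar x$. Given $a\in U$, some
$\gamma\in\pi_1(S,s)$ acts on $T_pP_s$ by $\diag(a,1,\dots,1)$. The isogeny
$P\to X$ induces a $\pi_1(S,s)$-equivariant map $T_pP_s\to T_pX_s$, and this
map is $\varphi$. So $\gamma$ acts on $T_pX_s$ by
$\varphi\diag(a,1,\dots,1)\varphi^{-1}$. It acts trivially on $T_pA'$.
\end{proof}

\subsection{}
Lemma~\ref{move} with $d=1$ and $\varphi=1$ shows that $M$ contains the
diagonal subgroup of $\GL_f(\Z_p)$.

If $f\ge 2$, take $d=2$. Let $q>1$ be a power of $p$, let $\pi$ be the
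$q$-power Frobenius endomorphism of $E$, and let $\bar\pi$ be its dual, so
that $\pi\bar\pi=\bar\pi\pi=q$. Put
\[ \varphi:=\begin{pmatrix}\pi&-\pi\\ \bar\pi&\bar\pi\end{pmatrix},
   \qquad\text{so that}\qquad
   \varphi^\dagger=\begin{pmatrix}\bar\pi&\pi\\ -\bar\pi&\pi\end{pmatrix},
   \qquad \varphi^\dagger\varphi=2q. \]
Since $\pi$ is bijective on $E(k)$, it acts on $T_pE$ by a unit $\varepsilon$,
and $\bar\pi$ acts by $q/\varepsilon$. Given $c\in\Z_p$, apply
Lemma~\ref{move} with $a=1+2qc/\varepsilon^2$. We find that $M$ contains
\[ 1+\frac{a-1}{2q}\,\varphi\begin{pmatrix}1&0\\0&0\end{pmatrix}
   \varphi^\dagger
   =1+\frac{c}{\varepsilon^2}
   \begin{pmatrix}q&\varepsilon^2\\ q^2/\varepsilon^2&q\end{pmatrix}
   \equiv\begin{pmatrix}1&c\\0&1\end{pmatrix}\pmod q. \]
Let $q\to\infty$. As $M$ is closed and the ordered pair of factors was
arbitrary, $M$ contains all elementary matrices. Together with the diagonal
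matrices these generate $\GL_f(\Z_p)$. This proves Theorem~\ref{main}. \qed

\begin{remark}
Gluing elliptic curves along torsion subgroups is a classical construction;
see Frey and Kani \cite{fk}. A Frobenius base change is also used to split
$p$-power torsion in \cite[Section 3]{yu}.
\end{remark}

\section{Degenerations in the $p$-rank strata}
\label{sec:3}

\subsection{}
The following bound is \cite[Corollary (1.7)]{vdg}. We follow the proof given
there, using the standard characteristic $p$ shortcut for the first relation.

\begin{prop}[van der Geer]\label{complete}
For $g\ge 1$, a complete subvariety of $\calA_g$ has dimension at most
$g(g-1)/2$.
\end{prop}

\begin{proof}
Let $h:\calX\to\calA_g$ be the universal family, $\bbE$ its Hodge bundle, and
$\lambda_i:=c_i(\bbE)$ in the rational Chow ring. By the Hodge and conjugate
filtrations on $H^1_{\rm DR}(\calX/\calA_g)$, the bundle $\bbE\oplus\bbE^\vee$
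has the same Chern classes as its Frobenius pullback. That pullback multiplies
$c_i$ by $p^i$. Hence $c(\bbE)c(\bbE^\vee)=1$, that is,
\begin{equation}\label{eq:chern}
  \lambda_i^2=2\sum_{j=1}^{i}(-1)^{j-1}\lambda_{i-j}\lambda_{i+j}
  \qquad(i\ge 1).
\end{equation}
Grothendieck--Riemann--Roch for $\calO_\calX$ gives
\[ \lambda_g\td(\bbE)^{-1}=\sum_i(-1)^i\ch(\wedge^i\bbE^\vee)
   =\td(\bbE^\vee)\,h_*(1)=0, \]
so $\lambda_g=0$. Substituting \eqref{eq:chern} into a monomial preserves its
degree and increases the sum of the squares of its indices. So every monomial
is a linear combination of square-free monomials in
$\lambda_1,\dots,\lambda_{g-1}$ of the same degree. In particular
$\lambda_1^m=0$ for $m>g(g-1)/2$. But $\det\bbE$ is ample \cite[V.2]{fc}, so
$\lambda_1^m$ has positive degree on any complete subvariety of dimension $m$.
\end{proof}

\subsection{}
From now on, put $\calO:=k[[t]]$ and $K:=k((t))$.

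\begin{prop}\label{degenerate}
Let $f\ge 1$. Every connected component $Z$ of $\calA_g^f$ has a $K$-point
whose abelian variety has semistable reduction of toric rank $r\ge 1$.
\end{prop}

\begin{proof}
By Koblitz \cite[Theorem 7]{koblitz}, every irreducible component of
$\calA_g^f$ has dimension at least $g(g-1)/2+f$. Let $W\subset Z$ be one of
them. By Proposition~\ref{complete}, its closure $\overline W$ in $\calA_g$ is
not complete. In a projective compactification of $\overline W$, choose an
irreducible curve through a point of $W$ and a point outside $\overline W$.
Normalize the curve and complete it at a point above the second one. This
gives a $K$-point of $Z$ that has no limit in $\calA_g$.

After a finite extension of $K$, which is again isomorphic to $k((t))$, its
abelian variety has semistable reduction. If the reduction were good, the
polarization and the level structure would extend over $\calO$, and the point
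would have a limit in $\calA_g$. So $r\ge 1$.
\end{proof}

\section{Product points of the $p$-rank strata}
\label{sec:4}

\subsection{Mumford's construction}
\label{sec:41}
We state what we need from \cite{mumford} and \cite[Chapters II and III]{fc};
see especially \cite[III.5 and III.7]{fc}, and also
\cite[Chapter 4 and Section 6.2.5]{lan}.

Call an $\calO$-algebra $R$ \emph{admissible} if it is the $t$-adic completion
of a regular flat $\calO$-algebra of finite type whose special fiber is
non-empty, reduced and connected. Then $R$ is an excellent regular domain,
complete for the radical ideal $tR$, so the theory of \cite{fc} applies to it.

Let $B$ be a principally polarized abelian scheme over $\calO$, and let
$\calP$ be its Poincar\'e bundle, viewed on $B\times B$. For $r\ge 1$, let
$\Xi$ be the $\calO$-scheme that classifies tuples $\xi=(c_i,u_{ij})$, where
\begin{itemize}
\item $c_1,\dots,c_r$ are points of $B$, and
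\item $u_{ij}$ is a trivialization of $(c_i,c_j)^*\calP^{-1}$, for
  $1\le i\le j\le r$.
\end{itemize}
It is a $\Gm^{r(r+1)/2}$-torsor over $B^r$. Hence it is smooth and
quasi-projective over $\calO$, with irreducible special fiber. The points
$c_i=0$ and the rigidification of $\calP$ define a section
$\xi_0\in\Xi(\calO)$.

Let $R$ be admissible and $\xi\in\Xi(R)$. Let $Q=(q_{ij})$ be a symmetric
$r\times r$ matrix with entries in $R[1/t]^\times$ such that
\begin{equation}\label{eq:positive}
  \prod_{i,j}q_{ij}^{m_im_j}\in tR\qquad\text{for all } 0\ne m\in\Z^r.
\end{equation}
Then $B_R$, the points $c_i$ and the periods $q_{ij}u_{ij}$ form a principally
polarized degeneration datum. Mumford's construction attaches to it a
semi-abelian scheme over $R$. Its restriction to $R[1/t]$ is a principally
polarized abelian scheme $X(\xi,Q)$, with the following properties.
\begin{itemize}
\item[(a)] The formation of $X(\xi,Q)$ commutes with $\calO$-algebra
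  homomorphisms between admissible rings.
\item[(b)] At each geometric point $s$ of $\Spec R[1/t]$, the group scheme
  $X(\xi,Q)_s[p]$ has a filtration with graded pieces $\mu_p^r$, $B_s[p]$ and
  $(\Z/p\Z)^r$.
\item[(c)] Every principally polarized abelian variety over $K$ with
  semistable reduction of toric rank $r$ is of the form
  $X(\xi_1,(t^{b_{ij}}))$, for some $B$, some $\xi_1\in\Xi(\calO)$ and some
  positive definite symmetric integer matrix $(b_{ij})$.
\item[(d)] For $R=\calO$ and the identity matrix $(\delta_{ij})$, one has
  $X(\xi_0,(t^{\delta_{ij}}))=E_t^r\times B_K$, where $E_t=\Gm/t^\Z$ is the
  Tate curve.
\end{itemize}

\subsection{}
Let $Z$ be a connected component of $\calA_g^f$. We say that a principally
polarized abelian variety over a field containing $k$ \emph{occurs in $Z$} if,
over an algebraic closure and with some level structure, it defines a point
of $Z$.

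\begin{lm}\label{family}
Let $X$ be a principally polarized abelian scheme of dimension $g$ and
constant $p$-rank $f$ over a reduced connected noetherian $k$-scheme $S$. If
one fiber of $X$ occurs in $Z$, then all fibers do.
\end{lm}

\begin{proof}
The scheme $S'$ of symplectic level-$N$ structures on $X$ is finite \'etale
over $S$ and maps to $\calA_g^f$. The preimage of $Z$ is open and closed in
$S'$. Its image in $S$ is therefore open, closed and non-empty.
\end{proof}

\begin{prop}\label{join}
Let $A=X(\xi_1,(t^{b_{ij}}))$ be as in {\rm (c)}. If $A$ occurs in $Z$, then
so does $E_t^r\times B_K$.
\end{prop}

\begin{proof}
Choose an affine open subscheme $\Spec C\subset\Xi$ that contains the closed
points of the sections $\xi_0$ and $\xi_1$. It then contains both sections.
Let $R$ be the $t$-adic completion of
\[ C[v,w]/(vw-t). \]
This algebra is smooth over the regular flat $\calO$-algebra
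$\calO[v,w]/(vw-t)$. Its special fiber is the product of a smooth irreducible
variety and the curve $vw=0$, so it is reduced and connected. Thus $R$ is
admissible.

Let $\xi\in\Xi(R)$ be the tautological point, and put
\[ q_{ij}:=v^{b_{ij}}w^{\delta_{ij}}\in R[1/t]^\times. \]
For $m\ne 0$, both $\sum b_{ij}m_im_j$ and $\sum m_i^2$ are positive integers.
So $\prod q_{ij}^{m_im_j}$ is divisible by $vw=t$, and \eqref{eq:positive}
holds. We obtain a family $X(\xi,Q)$ over the integral $K$-scheme
$\Spec R[1/t]$. By (b) its $p$-rank is constant, equal to $r$ plus the
$p$-rank of $B_K$.

Consider the two $\calO$-algebra homomorphisms $R\to\calO$ given by
\[ (\xi,v,w)\mapsto(\xi_1,t,1)\qquad\text{and}\qquad
   (\xi,v,w)\mapsto(\xi_0,1,t). \]
By (a) and (d), the fibers of $X(\xi,Q)$ at the resulting $K$-points are $A$
and $E_t^r\times B_K$. Now apply Lemma~\ref{family}.
\end{proof}

\subsection{Proof of Theorem~\ref{product}}
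We use induction on $f$, for all $g$ at once. For $f=0$ any $k$-point will do.
Let $f\ge 1$ and let $Z$ be a connected component of $\calA_g^f$. By
Propositions~\ref{degenerate} and~\ref{join}, some product $E_t^r\times B_K$
with $r\ge 1$ occurs in $Z$. The Tate curve is ordinary, so $B_K$ occurs in a
connected component $Z'$ of $\calA_{g-r}^{f-r}$.

Let $\calE\to\calA_1^1$ and $\calB\to Z'$ be the universal families. The
scheme $\calA_1^1\times Z'$ is reduced and connected. The family
$\calE^r\times\calB$ over it has constant $p$-rank $f$, and one of its
geometric fibers is $E_t^r\times B_K$ over an algebraic closure of $K$. By
Lemma~\ref{family}, all its fibers occur in $Z$. By induction, $Z'$ has a
$k$-point with abelian variety $E^{f-r}\times A_0$, where $A_0$ has $p$-rank
zero. Hence $E^r\times E^{f-r}\times A_0=E^f\times A_0$ occurs in $Z$. \qed

\end{document}
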